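\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Long-time Dynamics of a Diffuse Interface Model\\ for Compressible Two-phase Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
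\maketitle

\begin{abstract}
We study the compressible Navier--Stokes--Cahn--Hilliard system in a bounded three-dimensional domain. The free energy is analytic, the double-well potential may be singular, and the pressure is increasing with growth exponent $\gamma>3/2$. First, we prove that every global finite energy weak solution converges to a single equilibrium, strongly in the energy space and at an algebraic rate. The data may be large and contain vacuum, and no pointwise bound on the density is assumed. The result holds for every total mass if the pressure is linear at low density. For the law $p=a\rho^\gamma$ it holds for every total mass outside an explicit bounded interval. Then we show that local energy minimizers with positive density are Lyapunov stable among weak solutions. Both results follow from a \L ojasiewicz--Simon inequality for time averages of weak solutions.
\end{abstract}

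\section{Introduction}

Diffuse interface models describe a mixture of two viscous fluids through a concentration that varies continuously across a thin layer. Compressible models of this kind are derived in \cite{AMW,LT}. We consider the one analyzed by Abels and Feireisl \cite{AF}. Let $\Omega\subset\R^3$ be a bounded smooth domain. The density $\rho$, the velocity $u$, the concentration difference $c$ and the chemical potential $\mu$ solve
\begin{align}
&\partial_t\rho+\Div(\rho u)=0,\label{p1}\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p(\rho,c)=\Div\mathbb S-\Div\K(c),\label{p2}\\
&\partial_t(\rho c)+\Div(\rho cu)=\Delta\mu,\label{p3}\\
&\rho\mu=-\Delta c+\psi_c(\rho,c)\label{p4}
\end{align}
in $\Omega\times(0,\infty)$, with
\begin{equation}
u=0,\qquad \dn c=\dn\mu=0\qquad\text{on }\partial\Omega\times(0,\infty).\label{bc}
\end{equation}
The viscous and capillary stresses are
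\[
\mathbb S=\nu_1(c)\big(\nabla u+\nabla u^T-\tfrac23\Div u\,\mathbb I\big)+\nu_2(c)\Div u\,\mathbb I,\qquad
\K(c)=\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2\mathbb I .
\]
As in \cite{AF}, the free energy density and the pressure are
\begin{align*}
\psi(\rho,c)&=P(\rho)+H(c)\rho\log\rho+\rho G(c),\qquad P(\rho)=\rho\int_1^\rho\frac{p_e(y)}{y^2}\dy,\\
p(\rho,c)&=\rho\psi_\rho-\psi=p_e(\rho)+\rho H(c),
\end{align*}
where $G$ is typically a double-well potential.

Global weak solutions for large data were constructed in \cite{AF} when $p_e$ grows like $\rho^\gamma$ with $\gamma>3/2$. Basari\'c and Giorgini \cite{BG} treated the Flory--Huggins potential. See also \cite{KZ} for local strong solutions of compressible models of this type and \cite{LLSW} for the stationary problem. The convergence results that we know of concern regular solutions close to special states (see, e.g., \cite{CHMS}). To our knowledge it has remained open whether the weak solutions of \cite{AF} converge as $t\to\infty$.

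The answer is known for two simpler systems. For the Cahn--Hilliard equation and for incompressible two-phase flows, convergence follows from the \L ojasiewicz--Simon inequality \cite{S}. The proofs in \cite{RH,AW,Ab,AGG} use the regularization of solutions, and Grasselli and Poiatti \cite{GP} showed that the energy inequality suffices. For a single compressible fluid, convergence of weak solutions was proved in \cite{FP,NS}, and exponential rates were obtained in \cite{FZZ,PS,KPX,SX}. There the energy is convex and the equilibrium is determined by the mass.

System \eqref{p1}--\eqref{bc} has the total energy
\[
E=\frac12\io\rho|u|^2\dx+\cF(\rho,c),\qquad \cF(\rho,c)=\io\Big(\frac12|\nabla c|^2+\psi(\rho,c)\Big)\dx,
\]
and weak solutions satisfy
\begin{equation}
E(t_2)+\int_{t_1}^{t_2}\!\!\io\big(\mathbb S:\nabla u+|\nabla\mu|^2\big)\dx\dt\le E(t_1)\quad\text{for a.e. }t_1<t_2.\label{EI}
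\end{equation}
Since $\cF$ is not convex, equilibria need not be isolated, and \eqref{EI} alone does not give convergence. We prove two results.
\begin{description}
\item[1.] \textbf{Convergence to a single equilibrium.} Every global weak solution converges strongly to one equilibrium, at an algebraic rate (Theorem \ref{main}). Apart from analyticity and structural assumptions, we need a condition that keeps vacuum out of the \emph{equilibria}. It always holds if $H>0$ or $p_e'(0)>0$, that is, if the mixture obeys Boyle's law at low density. For $H\equiv0$ and $p_e=a\rho^\gamma$ it holds for all total masses outside an explicit bounded interval. We leave the masses in that interval open.
\item[2.] \textbf{Stability of energy minimizers.} Every equilibrium with positive density that locally minimizes $\cF$ is Lyapunov stable among weak solutions, whether or not it is isolated (Theorem \ref{stab}).
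\end{description}

The starting point is an idea used by Cavaterra, Rocca and Wu \cite{CRW} for a tumor growth model. They compare the solution with a reduced state, in which the second unknown is at equilibrium with the phase variable and is fixed by the conservation law. They apply the \L ojasiewicz--Simon inequality to the reduced state only, and bound the difference by the dissipation. Here the second unknown is the density, and two obstacles arise. First, the dissipation does not control the density at a fixed time: if $H\equiv0$, it vanishes for $u=0$, constant $c$ and arbitrary $\rho$. Second, the density of a weak solution may vanish or be unbounded at arbitrarily large times, so the trajectory need not enter a region where $\cF$ is analytic.

We therefore attach one regular reduced state to each time interval of length one, and show that its mean distance from the solution is bounded by the dissipation on that interval. A pressure estimate bounds the energy distance by a weak distance. A duality argument bounds the weak distance by the dissipation plus the \emph{square} of the energy distance. The duality argument needs the nonlinear remainders only in $L^1$, which is why it tolerates vacuum, large densities and singular potentials.

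Several other ingredients are borrowed. The compactness of $c$ across vacuum follows an idea of \cite{AF}, and weighted bounds for a singular potential appear in \cite{BG}. The monotonicity argument for the density goes back to \cite{Li,FP}. The Bogovskii operator is used to obtain decay in \cite{FZZ,PS}, and the summation in Lemma \ref{length} is that of \cite{AB}.

Section 2 contains the assumptions and the notion of solution. Convergence is proved in Section 3 and stability in Section 4. The time-averaged \L ojasiewicz--Simon inequality is proved in the Appendix.

\section{Preliminaries}

\subsection{Notations and assumptions}

We write $\|\cdot\|_j$ for the norm of $L^j(\Omega)$, $\langle g\rangle$ for the mean of $g$ over $\Omega$, and $W^{2,4}_{\bf n}=\{z\in W^{2,4}(\Omega):\dn z=0\}$. We use the weak norm
\[
\|g\|_*=\sup\Big\{\io g\varphi\dx:\ \|\varphi\|_{C^1(\overline\Omega)}\le1\Big\}.
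\]
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int_0^1\chi^2\dt=1$. A bar denotes the time average
\[
\overline g=\int_0^1\chi(t)^2g(t)\dt .
\]
The following assumptions hold throughout.
\begin{itemize}
\item[\textbf{(A1)}] $p_e\in C[0,\infty)$ is real analytic on $(0,\infty)$ and $p_e(0)=0$. For some $\gamma>3/2$ and $a_1,a_2>0$, we have $0<p_e'(\rho)\le a_2(1+\rho^{\gamma-1})$ for $\rho>0$, and $p_e'(\rho)\ge a_1\rho^{\gamma-1}$ for $\rho\ge1$.
\item[\textbf{(A2)}] $G$ is real analytic on an open interval $J\subset\R$, and $G''\ge0$ outside a compact subset of $J$. Moreover, $G'\to-\infty$ at the left end of $J$ and $G'\to+\infty$ at the right end.
\item[\textbf{(A3)}] Either $H\equiv0$, or $J=\R$ and $H$ is positive and real analytic, with $H$ and $H'$ bounded.
\item[\textbf{(A4)}] $\nu_1,\nu_2$ are continuous and bounded, $\inf\nu_1>0$ and $\nu_2\ge0$.
\end{itemize}
Assumption \textbf{(A2)} covers the quartic potential on $\R$ and the Flory--Huggins potential on $(-1,1)$.

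Since $\gamma>3/2$, we can fix $s\in(6/5,3/2]$ with
\[
\frac1s\ge\max\Big\{\frac1\gamma+\frac16,\ \frac1{2\gamma}+\frac12\Big\}.
\]
We also fix $q>2$ such that $W^{2,s}(\Omega)$ embeds compactly in $W^{1,q}(\Omega)$, and $\ell<\infty$ with $\frac2q+\frac1\ell\le1$ and $\frac1\gamma+\frac13+\frac1\ell\le1$.

Let $\cB\phi$ denote the Bogovskii solution of $\Div v=\phi-\langle\phi\rangle$. The operator $\cB$ is linear, maps functions in $C_c^\infty(\Omega)$ with zero mean to fields in $C_c^\infty(\Omega)$, and satisfies (see \cite[Theorem 10.11]{FN})
\begin{equation}
\|\cB\phi\|_{W_0^{1,j}}\le C_j\|\phi\|_j\quad(1<j<\infty),\qquad \|\cB\phi\|_6\le C\|\phi\|_{(W^{1,6/5})'}.\label{bog}
\end{equation}
Finally, for regular $(\rho,c)$ with values in $(0,\infty)\times J$ and any $\lambda\in\R$, the chain rule gives
\begin{equation}
\nabla p+\Div\K(c)=\rho\nabla(\psi_\rho-\lambda c)-(-\Delta c+\psi_c-\lambda\rho)\nabla c.\label{GD}
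\end{equation}

\subsection{Weak solutions and equilibria}

A product with the factor $\rho$ or $\sqrt\rho$ is understood to be zero where $\rho=0$.

\begin{definition}\label{weak}
A global weak solution is a quadruple $(\rho,u,c,\mu)$ with the following properties.
\begin{enumerate}
\item[(i)] $\rho\ge0$, and $c\in J$ a.e. on $\{\rho>0\}$. For every $T>0$,
\begin{gather*}
\rho\in L^\infty(0,T;L^\gamma),\quad u\in L^2(0,T;H_0^1),\quad c\in L^\infty(0,T;H^1),\quad \mu\in L^2(0,T;H^1),\\
\rho|u|^2,\ \rho G(c)\in L^\infty(0,T;L^1),\qquad \rho G'(c)\in L^1(0,T;L^1).
\end{gather*}
\item[(ii)] Equation \eqref{p2} holds in distributions. Equations \eqref{p1}, \eqref{p3}, \eqref{p4} hold in weak form with test functions in $C_c^\infty(\overline\Omega\times(0,\infty))$. So does
\begin{equation}
\partial_tb(\rho)+\Div(b(\rho)u)+(\rho b'(\rho)-b(\rho))\Div u=0\label{ren}
\end{equation}
for every $b\in C^1[0,\infty)$ that is constant for large arguments.
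\item[(iii)] The energy inequality \eqref{EI} holds.
\end{enumerate}
An equilibrium is a pair $(\rho_*,c_*)$ such that $(\rho_*,0,c_*,\lambda_*)$ is a time-independent weak solution for some constant $\lambda_*$. It is called positive if $\operatorname{ess\,inf}\rho_*>0$.
\end{definition}

This notion follows \cite{AF}. Our results apply to every such solution, however it was constructed. By dominated convergence, \eqref{ren} extends to all $b\in C^1[0,\infty)$ with $b$ and $\rho b'$ bounded. For a.e. $t$, equation \eqref{p4} can be tested with any function in $H^1\cap L^\infty$.

The masses $M=\io\rho\dx$ and $N=\io\rho c\dx$ are conserved. We assume $M>0$, and then $N/M\in J$. We identify $E$ with its nonincreasing right-continuous representative on $[0,\infty)$. If \eqref{EI} also holds starting from given initial data, then $E(0)$ is at most their energy.

We fix $M$, $N$ and $E_0$, and let $\cS$ be the set of global weak solutions with these masses and with $E(0)\le E_0$. This set is invariant under forward time shifts. Generic constants $C$ are uniform over $\cS$.

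\section{Long-time Dynamics}

For $\lambda\in\R$ let $I_\lambda$ be the smallest interval containing all roots of $G'=\lambda$. Set
\[
\Theta=\sup_{\lambda\in\R}\ \operatorname*{osc}_{y\in I_\lambda}\big(G(y)-\lambda y\big),\qquad \kappa=\max\{0,-\inf G''\}.
\]
Both numbers are finite by \textbf{(A2)}. Let $C_\Omega$ satisfy $\|g-\langle g\rangle\|_6^2\le C_\Omega\|\nabla g\|_2^2$ on $H^1(\Omega)$. If $p_e'(y)/y$ is integrable at $0$, define $\rho^\sharp\ge0$ by $\int_0^{\rho^\sharp}p_e'(y)y^{-1}\dy=\Theta$. We use one more assumption.
\begin{itemize}
\item[\textbf{(V)}] One of the following holds:
\begin{itemize}
\item[(a)] $H>0$;
\item[(b)] $p_e'(y)/y$ is not integrable at $0$;
\item[(c)] $p_e'(y)/y$ is integrable at $0$, and either $M\ge\rho^\sharp|\Omega|$ or $(\kappa C_\Omega)^3\rho^\sharp M^2<1$.
\end{itemize}
\end{itemize}
This assumption does not restrict the energy of the solution or its vacuum set.

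\begin{theorem}[Convergence to equilibrium]\label{main}
Assume \textbf{(A1)}--\textbf{(A4)} and \textbf{(V)}. For every global weak solution there is a positive equilibrium $(\rho_*,c_*)\in C^1(\overline\Omega)\times W^{2,4}_{\bf n}$ with the same masses, and there are $\theta\in(0,\frac12)$ and $C>0$, depending on the solution, such that for a.e. $t>0$
\begin{equation}
\io\rho|u|^2(t)\dx+\|\rho(t)-\rho_*\|_\gamma^{\max\{2,\gamma\}}+\|c(t)-c_*\|_{H^1}^2\le C(1+t)^{-\frac{2\theta}{1-2\theta}}.\label{rate}
\end{equation}
Moreover, $\|\nabla u\|_2+\|\nabla\mu\|_2\in L^1(0,\infty)$. The limit satisfies $c_*(\overline\Omega)\subset J$ and, for some constants $k_*,\lambda_*$,
\begin{equation}
\psi_\rho(\rho_*,c_*)=k_*+\lambda_*c_*,\qquad -\Delta c_*+\psi_c(\rho_*,c_*)=\lambda_*\rho_*.\label{sta}
\end{equation}
\end{theorem}

We begin with estimates that hold uniformly in time. We then show that the cluster points of a trajectory are positive equilibria. Lemma \ref{LS} finally implies that there is only one cluster point.

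\subsection{Uniform-in-time estimates}

Put $D(t)=\|\nabla u(t)\|_2+\|\nabla\mu(t)\|_2$.

\medskip\noindent
\textbf{First estimate.} We have $\psi\ge C^{-1}\rho^\gamma-C$ and $|M\langle c\rangle-N|\le\|\rho\|_{6/5}\|c-\langle c\rangle\|_6$. Hence \eqref{EI} and Korn's inequality give
\begin{equation}
\|\rho\|_\gamma+\|c\|_{H^1}\le C\ \text{ for a.e. }t,\qquad \int_{t_1}^{t_2}D^2\dt\le C\big(E(t_1)-E(t_2)\big).\label{e1}
\end{equation}
In particular $D\in L^2(0,\infty)$ and $\io\rho|u|^2\dx\le CD^2$. The fluxes in \eqref{p1} and \eqref{p3} are bounded in $L^1(\Omega)$ by $CD$. Thus $\rho$ and $\rho c$ have representatives on $[0,\infty)$, bounded in $L^\gamma$ and $L^s$ respectively, with
\begin{equation}
\|\rho(t_2)-\rho(t_1)\|_*+\|(\rho c)(t_2)-(\rho c)(t_1)\|_*\le C\int_{t_1}^{t_2}D\dt.\label{e2}
\end{equation}

\noindent
\textbf{Second estimate.} Let $J_0\subset J$ be a compact interval that contains $N/M$ in its interior and outside of which $G''\ge0$. Define $\pi:\R\to\R$ as $G'$ composed with the projection onto $J_0$, and set
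\[
\beta=G'-\pi,\qquad Q(\rho,c)=H'(c)\rho\log\rho+\rho\pi(c).
\]
Then $\psi_c=\rho\beta(c)+Q$. The function $\pi$ is bounded and Lipschitz, while $\beta$ is nondecreasing and vanishes on $J_0$.

\begin{lemma}\label{ell}
For a.e. $t$ and every $j\ge2$,
\begin{equation}
\io\rho|\beta(c)|^j\dx\le\int_{\{c\notin J_0\}}\rho\,|\mu-\pi(c)-H'(c)\log\rho|^j\dx.\label{beta}
\end{equation}
Moreover, $\dn c=0$, $\Delta c=\sqrt\rho\,g$ for some $g\in L^2(\Omega)$, and
\begin{equation}
\|\mu\|_{H^1}+\|\sqrt\rho\,\beta(c)\|_2+\|g\|_2+\|c\|_{W^{2,s}}\le C(1+D).\label{e3}
\end{equation}
\end{lemma}

\begin{proof}
Let $J_l\supset J_0$ be compact intervals increasing to $J$, and let $\beta_l$ be $\beta$ composed with the projection onto $J_l$. Test \eqref{p4} with $|\beta_l(c)|^{j-2}\beta_l(c)$. The gradient term is nonnegative and $\beta\beta_l\ge\beta_l^2$. H\"older's inequality and $l\to\infty$ give \eqref{beta}.

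Next test \eqref{p4} with truncations of $c-N/M$ and pass to the limit. Since $\io\rho(c-N/M)\dx=0$,
\[
\io\rho\beta(c)\Big(c-\frac NM\Big)\dx\le\io\big(\rho(\mu-\langle\mu\rangle)-Q\big)\Big(c-\frac NM\Big)\dx\le C(1+D).
\]
As $|\beta(c)|\le C\beta(c)(c-N/M)$, this bounds $\|\rho\beta(c)\|_1$. Testing with $1$ then gives $|\langle\mu\rangle|\le C(1+D)$. The rest follows from \eqref{beta} with $j=2$, equation \eqref{p4}, and $L^s$ regularity for the Neumann problem.
\end{proof}

\noindent
\textbf{Third estimate.} The density is controlled through the momentum equation.

\begin{lemma}\label{press}
Let $b\in C^1[0,\infty)$ with $b$ and $\rho b'$ bounded, and let $\phi_0\in L^\infty(\Omega)$. Put $\phi=b(\rho)-\phi_0$ and $\delta^2=\int_0^1D^2\dt$. Then
\[
\Big|\,\overline{\io\big(p(\rho,c)(\phi-\langle\phi\rangle)+\K(c):\nabla\cB\phi\big)\dx}\,\Big|\le C\delta\Big(\overline{\|\phi\|_2^2}\Big)^{1/2}+C\delta^2,
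\]
where $C$ also depends on the bounds for $b$, $\rho b'$ and $\phi_0$.
\end{lemma}

\begin{proof}
By \eqref{ren} and the embedding $W^{1,6/5}\subset L^2$, we have $\|\partial_t\phi\|_{(W^{1,6/5})'}\le CD$. So $v=\cB\phi$ satisfies
\[
\|v\|_{H^1}\le C\|\phi\|_2,\qquad \|\nabla v\|_\ell\le C,\qquad \|\partial_tv\|_6\le CD .
\]
Test \eqref{p2} with $\chi^2v$. The terms $\rho u\cdot\partial_tv$ and $\rho u\otimes u:\nabla v$ are bounded in $L^1(\Omega)$ by $CD^2$. The viscous term and the term containing $(\chi^2)'$ are bounded by $C\chi D\|\phi\|_2$. This gives the estimate.

To justify the test, first mollify $\phi-\langle\phi\rangle$ in time. Then approximate the result and its time derivative, boundedly and a.e., by finite sums of products of smooth functions of $t$ and functions in $C_c^\infty(\Omega)$ with zero mean. The pressure term converges by dominated convergence. The other terms converge by \eqref{bog}, because $\K(c)\in L^1(0,1;L^{q/2})$ by \eqref{e3}.
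\end{proof}

\noindent
\textbf{Fourth estimate.} We compare $(\rho,c)$ with a pair $(r,z)$ that ranges in a fixed compact subset of $(0,\infty)\times\operatorname{int}J_0$. Write
\[
\sigma=\rho-r,\quad w=c-z,\quad \Sigma=\sigma^2(1+|\sigma|)^{\gamma-2},\quad \hat\sigma=|\sigma|\log(2+|\sigma|).
\]
In such comparisons, derivatives of $\psi$ and $p$ without arguments are evaluated at $(r,z)$. We have
\begin{align}
&C^{-1}\Sigma\le\psi(\rho,z)-\psi(r,z)-\psi_\rho\sigma\le C\Sigma,\label{t1}\\
&|p_e(\rho)-p_e(r)|\min\{|\sigma|,1\}\ge C^{-1}\Sigma,\label{t2}\\
&|Q(\rho,c)-\psi_c|\le C(\hat\sigma+|w|),\qquad \rho|\beta(c)|\le C\rho\beta(c)w,\label{t3}\\
&|Q(\rho,c)-\psi_c-\psi_{\rho c}\sigma-\psi_{cc}w|+|p(\rho,c)-p(r,z)-p_\rho\sigma-p_cw|\le C(\Sigma+w^2).\label{t4}
\end{align}
Indeed, \eqref{t1} and \eqref{t2} follow from \textbf{(A1)} and $\rho\psi_{\rho\rho}(\rho,z)=p_e'(\rho)+H(z)$. For the first bound in \eqref{t3}, vary $\rho$ and $c$ one at a time and use that $H'$ and $\pi$ are bounded. The second holds because $z$ stays away from the ends of $J_0$. For small $|\sigma|+|w|$, \eqref{t4} is Taylor's formula. Otherwise its left side is at most $C(1+\rho^\gamma+|w|)\le C(\Sigma+w^2)$.

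Let $S=\io\Sigma\dx$, which is bounded by \eqref{e1}. Splitting $\Omega$ into $\{|\sigma|\le1\}$ and its complement gives
\begin{equation}
\|\hat\sigma\|_{3/2}^2+\|\sigma\|_\gamma^{\max\{2,\gamma\}}\le CS.\label{t5}
\end{equation}
Suppose now that $(r,z)\in C^1(\overline\Omega)\times W^{2,4}_{\bf n}$ has masses $M,N$, so that
\begin{equation}
\io\sigma\dx=0,\qquad \io(z\sigma+rw+\sigma w)\dx=0.\label{mass}
\end{equation}
If also $\psi_\rho=k+\lambda z$ and $-\Delta z+\psi_c-\lambda r=h$ with constants $k,\lambda$, then
\begin{align}
\cF(\rho,c)-\cF(r,z)=\io\Big(&\psi(\rho,z)-\psi(r,z)-\psi_\rho\sigma+\frac12|\nabla w|^2+\rho\int_z^c\beta(y)\dy\nonumber\\
&+\int_z^c\big(Q(\rho,y)-\psi_c\big)\dy+hw-\lambda\sigma w\Big)\dx.\label{exp}
\end{align}

\subsection{The $\omega$-limit set}

Given an equilibrium $(\rho_*,c_*)$, we write $\cF_*=\cF(\rho_*,c_*)$ and
\[
d(t)=\|\rho(t)-\rho_*\|_*+\|(\rho c)(t)-\rho_*c_*\|_* .
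\]
Applied to time shifts of one solution, the next proposition shows that its $\omega$-limit set is nonempty and consists of equilibria.

\begin{proposition}\label{comp}
Let $(\rho_n,u_n,c_n,\mu_n)\in\cS$ and $\int_0^1D_n^2\dt\to0$. There is an equilibrium $(\rho_*,c_*)$ with masses $M,N$ such that, along a subsequence,
\[
\sup_{[0,1]}d_n\to0,\qquad \overline{\|\rho_n-\rho_*\|_\gamma^\gamma+\|c_n-c_*\|_{H^1}^2}\to0 .
\]
\end{proposition}

\begin{proof}
By \eqref{e1} and \eqref{e2}, we may assume that $\rho_n(t)\to\rho_*$ and $(\rho_nc_n)(t)\to m_*$ in $\|\cdot\|_*$, uniformly on $[0,1]$, with limits independent of $t$. We may also assume that $D_n(t)\to0$ for a.e. $t$.

\emph{The concentration.} For a.e. $t$ the sequence $c_n(t)$ is bounded in $W^{2,s}$, hence precompact in $W^{1,q}$. Any cluster point $c'$ satisfies $\rho_*c'=m_*$ and $\dn c'=0$. It also satisfies $\Delta c'=0$ a.e. on $\{\rho_*=0\}$, since by Lemma \ref{ell}
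\[
\int_{\{\rho_*=0\}}|\Delta c_n(t)|\dx\le C\Big(\int_{\{\rho_*=0\}}\rho_n(t)\dx\Big)^{1/2}\to0 .
\]
If $c'$ and $c''$ are two such cluster points, possibly for different times, then $(c'-c'')\Delta(c'-c'')=0$ a.e. Thus $c'-c''$ is constant, and it vanishes where $\rho_*>0$. So there is a single cluster point $c_*$. By \eqref{e3}, $c_n\to c_*$ in $L^2(0,1;W^{1,q})$.

\emph{The density.} Let $b(\rho)=\rho/(1+\rho)$. By \eqref{ren}, along a subsequence $b(\rho_n(t))\to b_*$ in $\|\cdot\|_*$, uniformly for a.e. $t$, with $b_*$ independent of $t$. Concavity gives $b_*=b(\tilde\rho)$ with $0\le\tilde\rho\le\rho_*$. Put $\phi_n=b(\rho_n)-b_*$. Then $\langle\phi_n\rangle\to0$ uniformly, and $\nabla\cB\phi_n\to0$ weakly-$*$ in $L^\infty(0,1;L^\ell)$. Since $\K(c_n)$ converges strongly in $L^1(0,1;L^{q/2})$, Lemma \ref{press} gives $\overline{\io p(\rho_n,c_n)\phi_n\dx}\to0$. The same holds with $p(\tilde\rho,c_n)$ in place of $p(\rho_n,c_n)$, because that sequence converges strongly in $L^1$. Subtracting and using $H\ge0$, we find
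\[
\overline{\io\big(p_e(\rho_n)-p_e(\tilde\rho)\big)\big(b(\rho_n)-b(\tilde\rho)\big)\dx}\to0 .
\]
Hence a subsequence of $\rho_n$ converges to $\tilde\rho$ a.e. where $\chi>0$, and $\tilde\rho=\rho_*$.

Now apply Lemma \ref{press} with $\phi_0=0$ and a nondecreasing $b$ that equals $0$ on $[0,K/2]$ and $1$ on $[K,\infty)$. Since $\|b(\rho_n)\|_\ell\le CK^{-1/\ell}$,
\[
\limsup_{n\to\infty}\ \overline{\int_{\{\rho_n\ge K\}}p(\rho_n,c_n)\dx}\le CK^{-1/\ell}.
\]
Vitali's theorem yields $\overline{\|\rho_n-\rho_*\|_\gamma^\gamma}\to0$.

\emph{The equations.} Testing \eqref{p2} with $\chi^2(t)v(x)$ gives $\nabla p(\rho_*,c_*)+\Div\K(c_*)=0$. Finally, choose a time $t$ and a subsequence for which $D_n(t)\to0$ and
\[
(\rho_n,c_n,\mu_n)(t)\to(\rho_*,c_*,\lambda_*)\quad\text{in }L^\gamma\times H^1\times H^1\text{ and a.e.},
\]
with $\lambda_*$ constant. By \eqref{e3} and Fatou's lemma, $c_*\in J$ a.e. on $\{\rho_*>0\}$. Fatou's lemma and the energy bound give $\rho_*G(c_*)\in L^1$. Moreover, $\rho_n\beta(c_n)\to\rho_*\beta(c_*)$ in $L^1(\Omega)$, by Vitali's theorem on $\{\rho_*>0\}$ and by the Cauchy--Schwarz inequality on $\{\rho_*=0\}$. So \eqref{p4} passes to the limit.
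\end{proof}

\begin{proposition}\label{eq}
Every equilibrium satisfies $\rho_*\in C(\overline\Omega)$, $c_*\in W^{2,4}_{\bf n}$ and $c_*(\overline\Omega)\subset J$. A positive equilibrium satisfies $\rho_*\in C^1(\overline\Omega)$ and \eqref{sta}. Under \textbf{(V)}, every equilibrium of mass $M$ is positive.
\end{proposition}

\begin{proof}
By \eqref{beta}, $\Delta c_*=\rho_*g$ with $\io\rho_*|g|^j\dx<\infty$ for every finite $j$. Suppose $\rho_*\in L^a$ with $a>3/2$. Then $\Delta c_*\in L^j$ for all $j<a$, so $\K(c_*)\in L^j$ for all $j\in(1,\infty)$ with $\frac1j>2(\frac1a-\frac13)$. Testing \eqref{p2} with $\cB\phi$, where $\phi\in C_c^\infty(\Omega)$ has zero mean, shows that $p(\rho_*,c_*)\in L^j$. Thus $\rho_*\in L^{\gamma j}$. Since
\[
\frac2\gamma\Big(\frac1a-\frac13\Big)\le\max\Big\{0,\ \frac1a-\frac29\Big\},
\]
finitely many iterations give $\rho_*\in L^j$ and $c_*\in W^{2,j}$ for all $j<\infty$. Then $\nabla p(\rho_*,c_*)=-\Delta c_*\nabla c_*\in L^4$. As $p$ is strictly increasing in $\rho$, the function $\rho_*$ is continuous on $\overline\Omega$ and is locally in $W^{1,4}$ where it is positive.

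If $H\equiv0$, testing \eqref{p4} with $(c_*-\max I_{\lambda_*})_+$ and $(\min I_{\lambda_*}-c_*)_+$ shows that $c_*(\overline\Omega)\subset I_{\lambda_*}\subset J$. Otherwise $J=\R$. By \eqref{GD}, the function
\begin{equation}
\psi_\rho(\rho_*,c_*)-\lambda_*c_*=P'(\rho_*)+H(c_*)(1+\log\rho_*)+G(c_*)-\lambda_*c_*\label{bern}
\end{equation}
is constant on each component $W$ of $\{x\in\Omega:\rho_*(x)>0\}$. For a positive equilibrium this gives \eqref{sta}, and $\rho_*\in C^1(\overline\Omega)$ by the implicit function theorem.

Suppose that $\rho_*$ vanishes somewhere in $\overline\Omega$. Then it vanishes somewhere in each $\overline W$. In cases (a) and (b), the function \eqref{bern} tends to $-\infty$ at such a point, which is impossible. In the remaining case $H\equiv0$, and \eqref{bern} gives $P'(\rho_*)-P'(0+)\le\Theta$. Hence $\rho_*\le\rho^\sharp$ and $M<\rho^\sharp|\Omega|$. Moreover, testing \eqref{p4} with $c_*-N/M$ gives
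\begin{align*}
\|\nabla c_*\|_2^2&\le\kappa\io\rho_*\Big(c_*-\frac NM\Big)^2\dx\le\kappa\io\rho_*(c_*-\langle c_*\rangle)^2\dx\\
&\le\kappa C_\Omega(\rho^\sharp M^2)^{1/3}\|\nabla c_*\|_2^2 .
\end{align*}
The function $c_*$ is not constant, since otherwise $p_e(\rho_*)$ would be constant. Therefore $(\kappa C_\Omega)^3\rho^\sharp M^2\ge1$, and (c) fails too.
\end{proof}

\subsection{Proof of Theorem \ref{main}: convergence to a single equilibrium}

In the next three lemmas, $(\rho_*,c_*)$ is a positive equilibrium with masses $M,N$, and constants may depend on it. We enlarge $J_0$ so that its interior contains $c_*(\overline\Omega)$, and we put $e(t)=E(t)-\cF_*$.

\begin{lemma}[Time-averaged \L ojasiewicz--Simon inequality]\label{LS}
There are $\eps>0$, $\theta\in(0,\frac12)$ and $C$ such that every solution in $\cS$ with $d(0)\le\eps$ and $\delta:=(\int_0^1D^2\dt)^{1/2}\le\eps$ satisfies
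\[
|\overline E-\cF_*|^{1-\theta}\le C\delta .
\]
\end{lemma}

We prove this lemma in the Appendix. It bounds the length of a trajectory that stays near the equilibrium.

\begin{lemma}\label{length}
There are $\eps_*\in(0,1)$ and $C$ with the following property. If a solution in $\cS$ satisfies $d\le\eps_*$ and $0\le e\le\eps_*$ on $[0,T)$, where $0<T\le\infty$, then
\begin{equation}
\int_0^TD\dt\le Ce(0)^\theta.\label{len}
\end{equation}
If $T=\infty$, then also $e(t)\le C(1+t)^{-1/(1-2\theta)}$.
\end{lemma}

\begin{proof}
Let $e_n=e(n)$ and $\delta_n^2=\int_n^{n+1}D^2\dt$. For small $\eps_*$ and $n+1<T$, estimate \eqref{e1}, Lemma \ref{LS} and the monotonicity of $e$ give
\begin{equation}
\delta_n^2\le C(e_n-e_{n+1}),\qquad e_{n+1}^{1-\theta}\le C\delta_n.\label{disc}
\end{equation}
By concavity, $\theta(e_n-e_{n+1})\le e_n^{1-\theta}(e_n^\theta-e_{n+1}^\theta)$. For $n\ge1$ we obtain $\delta_n^2\le C\delta_{n-1}(e_n^\theta-e_{n+1}^\theta)$, and so
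\[
\delta_n\le\tfrac12\delta_{n-1}+C(e_n^\theta-e_{n+1}^\theta).
\]
Summation gives $\sum\delta_n\le2\delta_0+Ce_0^\theta$. The number $\delta_0$ and the integral of $D$ over the remaining interval, whose length is at most one, are bounded by $Ce_0^{1/2}$. This proves \eqref{len}.

Let $T=\infty$. We may assume that all $e_n$ are positive. By \eqref{disc}, $e_{n+1}^{2-2\theta}\le C(e_n-e_{n+1})$. If $e_{n+1}\ge e_n/2$, then
\[
e_{n+1}^{2\theta-1}-e_n^{2\theta-1}\ge(1-2\theta)e_n^{2\theta-2}(e_n-e_{n+1})\ge C^{-1}.
\]
Otherwise the left side is at least $2^{1-2\theta}-1$. Summing over $n$ gives the decay of $e$.
\end{proof}

\begin{lemma}\label{gard}
There are $C_1,C_2>0$ such that every solution in $\cS$ satisfies, for a.e. $t$,
\[
\io\rho|u|^2\dx+\|\rho-\rho_*\|_\gamma^{\max\{2,\gamma\}}+\|c-c_*\|_{H^1}^2\le C_1e(t)+C_2d(t)^2 .
\]
\end{lemma}

\begin{proof}
Use \eqref{exp} with $(r,z)=(\rho_*,c_*)$ and $h=0$. The term containing $\beta$ is nonnegative. By \eqref{t1}, \eqref{t3}, \eqref{t5} and Young's inequality,
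\[
\cF(\rho,c)-\cF_*\ge C^{-1}\big(S+\|w\|_{H^1}^2\big)-C\|w\|_3^2 .
\]
Ehrling's lemma allows us to replace $\|w\|_3$ by $\|w\|_*$, after changing $C$. Now $\rho_*w=(\rho c-\rho_*c_*)-\sigma c$, and $1/\rho_*\in C^1(\overline\Omega)$. Since $L^{3/2}$ embeds compactly in $(H^1)'$, for every $\eta>0$ we have
\[
\|w\|_*\le Cd+C\|\sigma\|_{(H^1)'}\le\eta S^{1/2}+C_\eta d .
\]
Choose $\eta$ small and use \eqref{t5}.
\end{proof}

We now prove Theorem \ref{main}. Take $E_0=E(0)$.

\medskip\noindent
\textbf{Step 1. Convergence of the energy.} Since $D\in L^2(0,\infty)$, Propositions \ref{comp} and \ref{eq} give times $t_n\to\infty$ and a positive equilibrium $(\rho_*,c_*)$ with $d(t_n)\to0$. Lemma \ref{LS}, applied on $(t_n,t_n+1)$, shows that the nonincreasing function $E$ has the limit $\cF_*$. Thus $e(t)$ decreases to $0$.

\medskip\noindent
\textbf{Step 2. Convergence of the trajectory.} Let $n$ be large. As long as $d\le\eps_*$ on $[t_n,t)$, estimates \eqref{e2} and \eqref{len} give
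\[
d(t)\le d(t_n)+Ce(t_n)^\theta\le\eps_*/2 .
\]
Since $d$ is continuous, $d\le\eps_*$ on $[t_n,\infty)$. Hence $D\in L^1(0,\infty)$. By \eqref{e2}, $(\rho,\rho c)(t)$ converges in $\|\cdot\|_*$, and therefore $d(t)\to0$.

\medskip\noindent
\textbf{Step 3. Convergence rate.} By Lemma \ref{length}, $e(t)\le C(1+t)^{-1/(1-2\theta)}$. For large $t$, \eqref{e2} and \eqref{len} also give $d(t)\le C\int_t^\infty D\le Ce(t)^\theta$. Now \eqref{rate} follows from Lemma \ref{gard}. \qed

\begin{remark}
Assumption \textbf{(V)} was used only to find one positive cluster point. Without it, either the conclusion of Theorem \ref{main} holds, or every cluster point of the trajectory is an equilibrium whose density vanishes somewhere. We do not prove convergence in the second case.
\end{remark}

\section{Lyapunov Stability}

\begin{definition}
An equilibrium $(\rho_*,c_*)$ is a local energy minimizer if $\cF(\rho,c)\ge\cF_*$ for all pairs $(\rho,c)$ of finite energy that have the same masses and lie in some neighborhood of $(\rho_*,c_*)$ in $L^\gamma(\Omega)\times H^1(\Omega)$.
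\end{definition}

\begin{theorem}[Lyapunov stability]\label{stab}
Assume \textbf{(A1)}--\textbf{(A4)}, and let the positive equilibrium $(\rho_*,c_*)$ be a local energy minimizer. For every $\epsilon>0$ there is $\eta>0$ such that every global weak solution with the same masses and with
\[
d(0)\le\eta,\qquad E(0)\le\cF_*+\eta
\]
satisfies
\[
\io\rho|u|^2\dx+\|\rho-\rho_*\|_\gamma+\|c-c_*\|_{H^1}\le\epsilon\qquad\text{for a.e. }t>0 .
\]
\end{theorem}

\begin{proof}
Take $E_0=\cF_*+1$.

\textbf{Step 1.} There is $\varpi\in(0,\eps_*]$ such that $e(t)\ge0$ at a.e. time with $d(t)\le\varpi$. Indeed, if $e(t)<0$, then the left side in Lemma \ref{gard} is at most $C_2\varpi^2$. For small $\varpi$, local minimality then gives $\cF(\rho(t),c(t))\ge\cF_*$, a contradiction.

\textbf{Step 2.} Let $\eta<\varpi$, and let $[0,T)$ be the largest interval on which $d<\varpi$. By Step 1 and right continuity, $0\le e\le\eta$ on this interval. Lemma \ref{length} and \eqref{e2} give $d\le\eta+C\eta^\theta$ on $[0,T)$. For small $\eta$ this bound is below $\varpi/2$, so $T=\infty$. The claim follows from Lemma \ref{gard} after decreasing $\eta$.
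\end{proof}

\section{Appendix}

We prove Lemma \ref{LS}. We first obtain a gradient inequality for regular states and then transfer it to weak solutions.

Let $X=C^1(\overline\Omega)\times W^{2,4}_{\bf n}\times\R^2$ and $Y=C^1(\overline\Omega)\times L^4(\Omega)\times\R^2$. For $U=(r,z,k,\lambda)\in X$ near $U_*=(\rho_*,c_*,k_*,\lambda_*)$, set
\[
\Upsilon(U)=\cF(r,z)-k\Big(\io r\dx-M\Big)-\lambda\Big(\io rz\dx-N\Big).
\]
Its gradient for the scalar product of $L^2\times L^2\times\R^2$ is
\[
\cM(U)=\Big(\psi_\rho-k-\lambda z,\ -\Delta z+\psi_c-\lambda r,\ M-\io r\dx,\ N-\io rz\dx\Big)\in Y,
\]
and $\cM(U_*)=0$ by \eqref{sta}. Let $\mathcal J(r,z,k,\lambda)=(0,z,0,0)$.

\begin{lemma}\label{LS0}
There is $\theta\in(0,\frac12)$ such that
\begin{equation}
|\Upsilon(U)-\cF_*|^{1-\theta}\le C\|\cM(U)\|_Y\label{LSa}
\end{equation}
for $U$ near $U_*$ in $X$. There is also $\Lambda>0$ such that $\cM'(U_*)+\Lambda\mathcal J:X\to Y$ is an isomorphism.
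\end{lemma}

\begin{proof}
The map $\cM$ is analytic near $U_*$, because $\psi$ is analytic on $(0,\infty)\times J$ and $C^1(\overline\Omega)$ is a Banach algebra. The operator $\cM'(U)+\Lambda\mathcal J$ sends $(\varphi_1,\varphi_2,\alpha_1,\alpha_2)$ to
\begin{equation}
\begin{pmatrix}
\psi_{\rho\rho}\varphi_1+(\psi_{\rho c}-\lambda)\varphi_2-\alpha_1-\alpha_2z\\
(\psi_{\rho c}-\lambda)\varphi_1-\Delta\varphi_2+(\psi_{cc}+\Lambda)\varphi_2-\alpha_2r\\
-\io\varphi_1\dx\\
-\io(z\varphi_1+r\varphi_2)\dx
\end{pmatrix}.\label{lin}
\end{equation}
It differs by a compact operator from the isomorphism with values $(\psi_{\rho\rho}\varphi_1,\varphi_2-\Delta\varphi_2,\alpha_1,\alpha_2)$. So it is Fredholm of index zero for every $\Lambda\in\R$.

We use the following form of the \L ojasiewicz--Simon inequality \cite[Theorem 2]{FM}. Let $X\subset Y\subset X'$ be continuous embeddings of Banach spaces, with the pairing positive definite on $X$. Suppose that a $C^2$ functional on an open subset of $X$ has an analytic gradient with values in $Y$, and that the derivative of this gradient at a critical point is Fredholm of index zero. Then the gradient inequality holds near that point, in the norm of $Y$, with some $\theta\in(0,\frac12]$. This gives \eqref{LSa}, and we may decrease $\theta$.

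Suppose that \eqref{lin} vanishes at $U=U_*$. Multiply its first two rows by $\varphi_1$ and $\varphi_2$ and integrate. The last two rows remove $\alpha_1,\alpha_2$, and we get
\[
\io\big(\psi_{\rho\rho}\varphi_1^2+2(\psi_{\rho c}-\lambda_*)\varphi_1\varphi_2+(\psi_{cc}+\Lambda)\varphi_2^2+|\nabla\varphi_2|^2\big)\dx=0 .
\]
Since $\min\psi_{\rho\rho}>0$, for large $\Lambda$ this forces $\varphi_1=\varphi_2=0$. Then $\alpha_2=0$ and $\alpha_1=0$. The operator is injective, hence an isomorphism.
\end{proof}

\noindent
\textbf{Proof of Lemma \ref{LS}.} The constants below are independent of the solution and of $\eps$, provided $\eps\le1$ is small.

\medskip\noindent
\textbf{Step 1. The reduced state.} Uniformly over the solutions under consideration,
\begin{equation}
\overline{\|\rho-\rho_*\|_\gamma^\gamma+\|c-c_*\|_{H^1}^2}+\sup_{[0,1]}\|\rho-\rho_*\|_{(H^1)'}\to0\quad\text{as }\eps\to0.\label{small}
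\end{equation}
To see this, apply Proposition \ref{comp} to any sequence with $\eps\to0$. The limit equilibrium is $(\rho_*,c_*)$, because $d(0)\to0$ and $\rho_*>0$. For the last term, use also that $L^\gamma$ embeds compactly in $(H^1)'$.

In particular $\overline c\to c_*$ in $L^4$. By Lemma \ref{LS0} and the implicit function theorem, there is $U=(r,z,k,\lambda)\in X$ with
\[
\cM(U)=\big(0,\Lambda(\overline c-z),0,0\big),
\]
and $U\to U_*$ as $\eps\to0$. The pair $(r,z)$ is independent of time and has masses $M,N$. With $\sigma=\rho-r$ and $w=c-z$, it satisfies
\begin{equation}
\psi_\rho=k+\lambda z,\qquad -\Delta z+\psi_c-\lambda r=\Lambda\overline w.\label{red}
\end{equation}
So \eqref{t1}--\eqref{exp} apply with $h=\Lambda\overline w$. Define
\[
a(t)^2=S(t)+\|w(t)\|_{H^1}^2,\qquad A^2=\overline{a^2},\qquad R(t)=D(t)+a(t)+A,
\]
and let $\eps_1=\sup_{[0,1]}\|\sigma\|_{(H^1)'}$. By \eqref{small}, $A\to0$ and $\eps_1\to0$ as $\eps\to0$. Note that $\|\overline w\|_{H^1}\le A$ and $\overline{R^2}\le C(\delta^2+A^2)$. Steps 2--4 prove that $A\le C\delta$.

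\medskip\noindent
\textbf{Step 2. An elliptic estimate.} We claim that, for a.e. $t\in(0,1)$,
\begin{equation}
\|\mu-\lambda\|_{H^1}+\|w\|_{W^{2,s}}\le CR,\qquad \io\big(\rho|\beta(c)|+\rho\beta(c)w\big)\dx\le CR^2.\label{s2}
\end{equation}
Let $m=\langle\mu\rangle-\lambda$. Subtracting the second equation of \eqref{red} from \eqref{p4} gives
\begin{equation}
-\Delta w+\rho\beta(c)=m\rho+f,\label{diff}
\end{equation}
where
\[
f=\rho(\mu-\langle\mu\rangle)+\lambda\sigma-\big(Q(\rho,c)-\psi_c\big)-\Lambda\overline w .
\]
By \eqref{t3} and \eqref{t5}, $\|f\|_s\le CR$. By \eqref{mass}, $|\io\rho w\dx|=|\io\sigma z\dx|\le C\eps_1$. Test \eqref{diff} with $1$ and with truncations of $w$. Using \eqref{t3} and $\|w\|_{H^1}\le C$, we obtain
\[
M|m|\le\io\rho|\beta(c)|\dx+CR\le C\io\rho\beta(c)w\dx+CR\le C\eps_1|m|+CR .
\]
Hence $|m|\le CR$ for small $\eps$, which bounds $\mu-\lambda$.

On $\{c\notin J_0\}$ we have $|w|\ge C^{-1}$, and so $\rho(1+\log^2\rho)\le C(w^2+\Sigma)$ there. Thus \eqref{beta} gives
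\[
\io\rho\beta(c)^2\dx\le C\io\big(\rho(\mu-\lambda)^2+w^2+\Sigma\big)\dx\le CR^2 .
\]
It follows that $\|\rho\beta(c)\|_s\le CR$. Elliptic regularity in \eqref{diff} bounds $\|w\|_{W^{2,s}}$. H\"older's inequality and \eqref{t3} give the second part of \eqref{s2}.

\medskip\noindent
\textbf{Step 3. Reduction to a weak norm.} We claim that
\begin{equation}
A\le C(\delta+\|\overline w\|_*).\label{s3}
\end{equation}
Let $K\ge2+\max\rho_*$, so that $K\ge1+\max r$. Choose a nondecreasing $b\in C^1[0,\infty)$, constant for large arguments, with $b(\rho)\le\rho$ and with equality for $\rho\le K$. Put $\phi=b(\rho)-r$. This function has the sign of $\sigma$, and $\min\{|\sigma|,1\}\le|\phi|\le C_K\Sigma^{1/2}$. By \eqref{t2} and $H\ge0$,
\[
\big(p(\rho,c)-p(r,z)\big)\phi\ge C^{-1}\Sigma-C|w||\phi|.
\]
Also $|\langle\phi\rangle|=\langle\rho-b(\rho)\rangle\le CK^{1-\gamma}S$, and the pressures are bounded in $L^1$. The constants $C$ here do not depend on $K$. We fix $K$ so large that
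\begin{equation}
\io\big(p(\rho,c)-p(r,z)\big)(\phi-\langle\phi\rangle)\dx\ge C^{-1}S-C\|w\|_2S^{1/2}.\label{coer}
\end{equation}
By \eqref{GD} and \eqref{red},
\begin{equation}
\io\big(p(r,z)(\phi-\langle\phi\rangle)+\K(z):\nabla\cB\phi\big)\dx=\Lambda\io\overline w\,\nabla z\cdot\cB\phi\dx.\label{redm}
\end{equation}
Since $\nabla z$ is bounded,
\[
\io|\K(c)-\K(z)|\,|\nabla\cB\phi|\dx\le C\|\nabla w\|_2S^{1/2}+C\|\nabla w\|_q^2 .
\]
Subtract \eqref{redm} from the expression in Lemma \ref{press}, and use \eqref{coer} and Young's inequality. We obtain
\[
A^2\le C\,\overline{\|w\|_{W^{1,q}}^2}+C\delta^2 .
\]
By Ehrling's lemma and \eqref{s2}, $\|w\|_{W^{1,q}}\le\eta R+C_\eta\|w\|_*$ for every $\eta>0$. Fixing a small $\eta$ gives
\begin{equation}
A^2\le C\,\overline{\|w\|_*^2}+C\delta^2.\label{s3b}
\end{equation}
Finally, $rw=\rho c-\rho z-\sigma w$, and $z$ and $1/r$ are bounded in $C^1(\overline\Omega)$. So \eqref{e2} yields
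\[
\|w(t)-\overline w\|_*\le C\delta+C\eps_1\big(a(t)+A\big).
\]
Inserting this into \eqref{s3b} proves \eqref{s3} for small $\eps$.

\medskip\noindent
\textbf{Step 4. Duality.} We claim that
\begin{equation}
\|\overline w\|_*\le C(\delta+A^2).\label{s4}
\end{equation}
Let $\|g\|_{C^1(\overline\Omega)}\le1$. Since $U$ is close to $U_*$, there is $(\varphi_1,\varphi_2,\alpha_1,\alpha_2)$, bounded in $X$, for which \eqref{lin} equals $(0,g,0,0)$. In particular $\varphi_1$ has zero mean. By the regularity theory for the Stokes system with prescribed divergence \cite[Proposition I.2.3]{T}, $-\varphi_1$ is the divergence of a field in $W^{2,4}\cap W_0^{1,4}$ whose norm is at most $C\|\varphi_1\|_{W^{1,4}}$. Dividing that field by $r$, we get $v$ with
\[
\Div(rv)=-\varphi_1,\qquad v|_{\partial\Omega}=0,\qquad \|v\|_{C^1(\overline\Omega)}\le C .
\]
Put $\xi=\varphi_2+v\cdot\nabla z$. This function is bounded in $W^{1,4}$, and
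\begin{equation}
\io r\xi\dx=\io(r\varphi_2+z\varphi_1)\dx=0.\label{orth}
\end{equation}
With $v$, $\xi$ and $\lambda$ fixed, consider the functional
\[
\cV(\rho,c)=\io\Big(-p(\rho,c)\Div v-\K(c):\nabla v+\nabla c\cdot\nabla\xi+\big(\psi_c(\rho,c)-\lambda\rho\big)\xi\Big)\dx .
\]
We evaluate its time average along the solution in two ways.

First, test \eqref{p2} with $\chi^2v$. This is allowed, since $v$ is a uniform limit of fields in $C_c^\infty(\Omega)$ whose gradients converge boundedly a.e. It shows that the average of the sum of the first two terms of $\cV$ is $O(\delta)$. By \eqref{p4} and \eqref{orth}, the other two terms add up to
\[
\io\rho(\mu-\lambda)\xi\dx=\io\rho(\mu-\langle\mu\rangle)\xi\dx+m\io\sigma\xi\dx=O(D+R^2).
\]
Therefore
\begin{equation}
\big|\overline{\cV(\rho,c)}\big|\le C(\delta+A^2).\label{V1}
\end{equation}

Second, let $\cV'$ be the linearization of $\cV$ at $(r,z)$. It is continuous on $L^1\times H^1$. Since $\nabla v$ and $\xi$ are bounded and $\K$ is quadratic, \eqref{t4} and \eqref{s2} give
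\begin{equation}
\cV(\rho,c)=\cV(r,z)+\cV'(\sigma,w)+O(R^2).\label{V2}
\end{equation}
For $(\tilde r,\tilde z)\in C^1(\overline\Omega)\times W^{2,4}_{\bf n}$ near $(r,z)$, identity \eqref{GD} gives
\[
\cV(\tilde r,\tilde z)=\io\big(-\cM_1\Div(\tilde rv)+\cM_2(\xi-v\cdot\nabla\tilde z)\big)\dx,
\]
where $\cM_1,\cM_2$ are the first two components of $\cM(\tilde r,\tilde z,k,\lambda)$. At $(r,z)$ they equal $0$ and $\Lambda\overline w$. Hence $\cV(r,z)=\Lambda\io\overline w\varphi_2\dx$, and differentiation gives
\begin{align*}
\cV'(\sigma,w)=\io\big(&\psi_{\rho\rho}\sigma\varphi_1+(\psi_{\rho c}-\lambda)(w\varphi_1+\sigma\varphi_2)+\psi_{cc}w\varphi_2\\
&+\nabla w\cdot\nabla\varphi_2-\Lambda\overline w\,v\cdot\nabla w\big)\dx .
\end{align*}
With the coefficient $\Lambda\overline w$ held fixed, this formula holds first for regular directions, and then on $L^1\times H^1$ by density. Its last term is $O(R^2)$. By the first two rows of \eqref{lin} and by \eqref{mass}, the other terms add up to
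\[
\io\big((\alpha_1+\alpha_2z)\sigma+(g-\Lambda\varphi_2+\alpha_2r)w\big)\dx=\io(g-\Lambda\varphi_2)w\dx-\alpha_2\io\sigma w\dx .
\]
The last integral is also $O(R^2)$. Thus \eqref{V2} becomes
\[
\cV(\rho,c)=\io gw\dx+\Lambda\io(\overline w-w)\varphi_2\dx+O(R^2).
\]
The middle term has zero time average. Comparing with \eqref{V1}, we get $|\io g\overline w\dx|\le C(\delta+A^2)$. This proves \eqref{s4}.

\medskip\noindent
\textbf{Step 5. Conclusion.} By \eqref{s3} and \eqref{s4}, $A\le C\delta+CA^2$. Since $A\to0$ as $\eps\to0$, we have $A\le C\delta$ for small $\eps$, and so $\overline{R^2}\le C\delta^2$.

In \eqref{exp} we have $0\le\rho\int_z^c\beta(y)\dy\le\rho\beta(c)w$. Hence \eqref{t1}, \eqref{t3}, \eqref{t5} and \eqref{s2} give $|E(t)-\cF(r,z)|\le CR(t)^2$ for a.e. $t\in(0,1)$. Since $\Upsilon(U)=\cF(r,z)$, inequality \eqref{LSa} gives
\[
|\cF(r,z)-\cF_*|^{1-\theta}\le C\|\overline w\|_4\le CA\le C\delta .
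\]
Altogether,
\[
|\overline E-\cF_*|\le C\delta^2+C\delta^{1/(1-\theta)}\le C\delta^{1/(1-\theta)},
\]
which proves Lemma \ref{LS}. \qed

\begin{remark}
If $\cM'(U_*)$ is injective, then it is an isomorphism and \eqref{LSa} holds with $\theta=\frac12$. In that case \eqref{disc} gives $e_{n+1}\le C(e_n-e_{n+1})$, and the convergence in Theorem \ref{main} is exponential.
\end{remark}

\end{document}
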